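# A short counting proof of the divisibility criterion for GCD and LCM matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Wang and Fu completed the proof that, on a gcd-closed set, the power GCD matrix divides the power LCM matrix if and only if the set satisfies condition $\mathcal C$. We give a short, self-contained proof of both directions by counting roots of unity. It treats all gcd-closed sets at once and uses no Möbius function or alternating sum.

## 1. Introduction

Write $(a,b)$ and $[a,b]$ for the greatest common divisor and the least common multiple. Throughout, $S$ is a set of $n\ge1$ positive integers that is *gcd-closed*: $(x,y)\in S$ for all $x,y\in S$. For a positive integer $e$, put
$$(S^e)=\big((x,y)^e\big)_{x,y\in S},\qquad [S^e]=\big([x,y]^e\big)_{x,y\in S}.$$
We omit $e$ when $e=1$. We say that $(S^e)$ *divides* $[S^e]$ if $[S^e]=M(S^e)$ for some $M\in M_n(\mathbb Z)$. Both matrices are symmetric, so the side on which $M$ stands is immaterial.

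For $x,y\in S$, write $y\prec x$ if $y$ is a *greatest-type divisor* of $x$. This means that $y$ is maximal, under divisibility, among the proper divisors of $x$ in $S$. The set of such $y$ is denoted $G_S(x)$. Condition $\mathcal C$ on $S$ is the following.

> $(\mathcal C)$ If $y\prec x$, $y'\prec x$ and $y\ne y'$, then $[y,y']=x$, $(y,y')\prec y$ and $(y,y')\prec y'$.

**Theorem 1.** *Let $S$ be gcd-closed and let $e$ be a positive integer. Then $(S^e)$ divides $[S^e]$ in $M_n(\mathbb Z)$ if and only if $S$ satisfies $\mathcal C$.*

### Previous results

Bourque and Ligh [1] proved that $(S)$ divides $[S]$ when $S$ is factor-closed. Hong [4] showed that this can fail for gcd-closed sets and asked for a characterization. Theorem 1 was then proved in stages, according to the value of $\max_x|G_S(x)|$:

- for the value $1$ by Hong, Zhao and Yin [5];
- for the value $2$ by Feng, Hong and Zhao [3];
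- for the value $3$ by Zhao, Chen and Hong [7], who conjectured the remaining case;
- for all values at least $4$ by Zhao, Wang and Fu [8, Theorem 3.1].

The proof in [8] starts from the formula for $(S^e)^{-1}$ in [2] and analyses alternating sums over the subsets of $G_S(x)$. Its necessity part has two cases, each with its own construction and estimates. Both directions rely on [7] for elements with at most three greatest-type divisors.

In 2026, Zhu [9] and Lei and Zhang [6] gave further proofs of sufficiency, as part of results on two exponents $a\mid b$. They call the condition $\mathcal G$. Zhu evaluates the coefficients in the inverse formula. Lei and Zhang diagonalize both matrices with an analogue of the Möbius function and compare explicit products. To our knowledge, the only previous proof of necessity in general is that of [7, 8].

### What is new

Theorem 1 is known; our contribution is its proof. There are two new ingredients.

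1. We express divisibility through the sizes of explicit sets $P(z,x)$ and $P(x)$ of roots of unity. Under $\mathcal C$, the set $P(z,x)$ is either empty or the preimage of $P(x)$ under a power map. This gives sufficiency without computing the size of $P(x)$ or studying the gcds of subsets of $G_S(x)$.
2. If $\mathcal C$ fails, one minimal choice makes $P(z,x)$ a nonempty proper subset of $P(x)$. This replaces the positivity lemma and the two-case analysis of [8, Lemmas 3.5 and 3.6], as well as the cases imported from [7].

The complete proof occupies Sections 2–4 and assumes no result from the references. Section 5, which is not needed for Theorem 1, applies the method to part of an open problem from [8].

Several ideas come from earlier work. The factorization $(S)=E\Delta E^T$ below is classical (see [2]), and the partition behind it adapts the usual proof of Gauss's identity $\sum_{d\mid m}\varphi(d)=m$. Our ratios $|P(z,x)|/|P(x)|$ equal the numbers $g(k,m)$ of [7, 8]. Their values under $\mathcal C$, and the plan of finding one strictly between $0$ and $1$ otherwise, appear in [8]. The forward implication of Lemma 3 is essentially a lemma of [7]; see [8, Lemma 2.6] and [9].

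### Conventions

The map $x\mapsto x^e$ is injective and preserves gcds and lcms. Hence $\{x^e:x\in S\}$ is gcd-closed, and it satisfies $\mathcal C$ exactly when $S$ does. Its GCD and LCM matrices are $(S^e)$ and $[S^e]$. **We may therefore assume $e=1$.**

We use the distributive law
$$[a,(b,c)]=([a,b],[a,c]) \tag{1}$$
and two immediate consequences of the definition of $\prec$:

- Every proper divisor of $x$ in $S$ divides some $y\prec x$.
- If $y\prec x$, $y'\prec x$ and $y\mid y'$, then $y=y'$.

## 2. Divisibility as a counting problem

Let $U_m=\{\zeta\in\mathbb C:\zeta^m=1\}$. Then $|U_m|=m$ and $U_a\cap U_b=U_{(a,b)}$. For $x\in S$ and any positive integer $z$, define
$$P(z,x)=U_{[z,x]}\setminus\bigcup_{y\prec x}U_{[z,y]},\qquad P(x)=P(1,x)=U_x\setminus\bigcup_{y\prec x}U_y .$$
The set $P(x)$ is nonempty, since it contains the roots of unity of order $x$.

**Lemma 2.** *$(S)$ divides $[S]$ if and only if $|P(z,x)|/|P(x)|$ is an integer for all $z,x\in S$.*

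*Proof.* We first show that, for every $x\in S$ and every positive integer $z$, there is a disjoint union
$$U_{[z,x]}=\bigsqcup_{t\in S,\ t\mid x}P(z,t). \tag{2}$$
Each set on the right lies in $U_{[z,x]}$. Conversely, take $\zeta\in U_{[z,x]}$ and let $T=\{t\in S:\zeta\in U_{[z,t]}\}$. This set contains $x$. It is gcd-closed, because (1) gives $U_{[z,s]}\cap U_{[z,t]}=U_{[z,(s,t)]}$. Hence $T$ consists exactly of the multiples in $S$ of its least element $m$, and $m\mid x$. Now $\zeta\in P(z,t)$ means that $m$ divides $t$ but divides no $y\prec t$. This holds precisely for $t=m$, which proves (2).

Let $z,x\in S$. Count both sides of (2), first as it stands and then with $1$ and $(z,x)$ in place of $z$ and $x$. With $t$ ranging over $S$, we get
$$[z,x]=\sum_{t\mid x}|P(z,t)|,\qquad (z,x)=\sum_{t\mid z,\ t\mid x}|P(t)|. \tag{3}$$
Define three matrices indexed by $S$. Let $W_{z,t}=|P(z,t)|$, let $\Delta=\operatorname{diag}(|P(t)|)$, and let $E_{x,t}$ be $1$ if $t\mid x$ and $0$ otherwise. With $S$ in increasing order, $E$ is triangular with ones on the diagonal, so $E$ and $E^{-1}$ are integer matrices. By (3), $[S]=WE^T$ and $(S)=E\Delta E^T$. Therefore
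$$[S]\,(S)^{-1}=W\Delta^{-1}E^{-1}.$$
This is an integer matrix if and only if $W\Delta^{-1}$ is, and the entries of $W\Delta^{-1}$ are the stated ratios. ∎

## 3. Condition $\mathcal C$ restated

**Lemma 3.** *Condition $\mathcal C$ is equivalent to the following condition.*

> $(\mathcal D)$ If $x,y,z\in S$, $y\prec x$ and $z\mid x$, then $[y,z]\in\{y,x\}$.

*Proof.* Assume $\mathcal C$. We prove $\mathcal D$ by induction on $x$. If $z\mid y$ or $z=x$, there is nothing to prove. Otherwise $z\mid y'$ for some $y'\prec x$ with $y'\neq y$. By $\mathcal C$, the element $v=(y,y')$ satisfies $v\prec y'$. Since $z\nmid v$, the induction hypothesis at $y'$ gives $[v,z]=y'$. As $v\mid y$, we obtain
$$[y,z]=[y,[v,z]]=[y,y']=x.$$

Now assume $\mathcal D$, and let $y,y'\prec x$ be distinct. Since $y'\nmid y$, we have $[y,y']=x$ and $(y,y')\ne y'$. Suppose that $u\in S$ and $(y,y')\mid u\mid y'$. By (1),
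$$u=[u,(y,y')]=([u,y],y').$$
By $\mathcal D$, the number $[u,y]$ is $y$ or $x$, so $u$ is $(y,y')$ or $y'$. Thus $(y,y')\prec y'$, and by symmetry $(y,y')\prec y$. ∎

## 4. Proof of Theorem 1

By Lemmas 2 and 3, it suffices to show that $\mathcal D$ holds if and only if $|P(z,x)|/|P(x)|$ is an integer for all $z,x\in S$.

**Sufficiency.** Assume $\mathcal D$. Let $z,x\in S$ and put $d=(z,x)\in S$.

If $d\nmid y$ for some $y\prec x$, then $[d,y]=x$ by $\mathcal D$. Hence $[z,y]=[z,[d,y]]=[z,x]$. So $P(z,x)$ is empty and the ratio is $0$.

Otherwise $d$ divides every $y\prec x$, so $(z,y)=d$ for all such $y$. With $c=z/d$, we then have $[z,x]=cx$ and $[z,y]=cy$ for all $y\prec x$. Hence
$$P(z,x)=\{\zeta\in\mathbb C:\zeta^c\in P(x)\}.$$
Every nonzero complex number has exactly $c$ preimages under $\zeta\mapsto\zeta^c$, so the ratio is the integer $c$.

**Necessity.** Suppose that $\mathcal D$ fails. Among all triples $x,y,z\in S$ with
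$$y\prec x,\qquad z\mid x,\qquad [y,z]\notin\{y,x\},$$
choose one with $z$ least. We claim that
$$[y',z]\ne x\quad\text{for every } y'\prec x. \tag{4}$$

Suppose instead that $[y',z]=x$ for some $y'\prec x$. Then $y'\ne y$, and $z$ divides neither $y$ nor $y'$. So $(z,y)$ and $(z,y')$ are divisors of $x$ in $S$ that are smaller than $z$. By (1),
$$[y',(z,y)]=(x,[y',y])=[y',y].$$
By the minimality of $z$, this number is $y'$ or $x$. It is not $y'$, since $y\nmid y'$. Hence $[y,y']=x$, and (1) now gives
$$[y,(z,y')]=([y,z],x)=[y,z]\notin\{y,x\}.$$
This contradicts the minimality of $z$ and proves (4).

Since $z\mid x$, we have
$$P(z,x)=U_x\setminus\bigcup_{y'\prec x}U_{[z,y']}\subseteq P(x).$$
By (4), a root of unity of order $x$ lies in $P(z,x)$. A root of unity of order $[y,z]$ does not lie in $P(z,x)$. It does lie in $P(x)$, because $[y,z]$ divides $x$ and, being a proper multiple of $y$, divides no $y'\prec x$. Thus
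$$\varnothing\ne P(z,x)\subsetneq P(x). \tag{5}$$
The ratio lies strictly between $0$ and $1$, so it is not an integer. This completes the proof of Theorem 1. ∎

**Example.** For $S=\{1,2,3,12\}$, the minimal triple is $x=12$, $y=3$, $z=2$. Here $P(2,12)=U_{12}\setminus U_6$ has $6$ elements, and $P(12)=U_{12}\setminus(U_2\cup U_3)$ has $8$. The ratio is $3/4$.

## 5. An extension to multiplicative functions

For an arithmetic function $f$, let $(f(S))$ and $(f[S])$ be the matrices obtained by applying $f$ to the entries of $(S)$ and $[S]$. Zhao, Wang and Fu [8, Problem 4.1] ask when $(f(S))$ divides $(f[S])$ for multiplicative $f$. Since (5) is a statement about sets, it survives any positive weighting. This answers their question when the Dirichlet convolution $f*\mu$ is positive, as it is for the divisor functions $\sigma_k$ with $k=0,1,2,\dots$. We make no claim without that hypothesis.

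**Theorem 4.** *Let $S$ be gcd-closed and let $N$ be the lcm of its elements. Let $f$ be an integer-valued multiplicative function with $(f*\mu)(k)>0$ for all $k\mid N$. Then $(f(S))$ divides $(f[S])$ if and only if both of the following hold:*

1. *$S$ satisfies $\mathcal C$.*
2. *$f((z,x))\mid f(z)$ whenever $z,x\in S$ and $(z,x)$ divides every $y\prec x$.*

*Proof.* Give each element of order $k$ in $U_N$ the positive weight $(f*\mu)(k)/\varphi(k)$, and write $w(A)$ for the total weight of $A\subseteq U_N$. For $m\mid N$,
$$w(U_m)=\sum_{k\mid m}(f*\mu)(k)=f(m).$$
Take weights instead of cardinalities in (2). The proof of Lemma 2 then shows that $(f(S))$ divides $(f[S])$ if and only if $w(P(z,x))/w(P(x))$ is an integer for all $z,x\in S$. If $\mathcal C$ fails, (5) gives a ratio strictly between $0$ and $1$.

Suppose that $\mathcal C$ holds. Let $z,x\in S$ and $d=(z,x)$. If $d\nmid y$ for some $y\prec x$, then $P(z,x)$ is empty, as in Section 4. Otherwise put $t_Y=\gcd(Y\cup\{x\})$ for $Y\subseteq G_S(x)$. Then $(z,t_Y)=d$, so multiplicativity gives $f([z,t_Y])f(d)=f(z)f(t_Y)$. By (1) and inclusion–exclusion,
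$$w(P(z,x))=\sum_{Y}(-1)^{|Y|}f([z,t_Y])=\frac{f(z)}{f(d)}\sum_Y(-1)^{|Y|}f(t_Y)=\frac{f(z)}{f(d)}\,w(P(x)).$$
Hence all the ratios are integers exactly when the second condition holds. ∎

The second condition cannot be dropped. The set $S=\{2,4\}$ satisfies $\mathcal C$, but $\sigma_1(2)=3$ does not divide $\sigma_1(4)=7$.
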